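\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\inv}{^{-1}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Fev}{F_{\mathrm{ev}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rrk}{\operatorname{\overline{rk}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FMP}{\mathcal{FMP}}
\let\epsilon\varepsilon
\let\phi\varphi

\title{The average case complexity of membership in free groups\\ and a phase transition for random subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
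\maketitle

\begin{abstract}
We consider the uniform membership problem in a free group of rank $r$, for a subgroup given by $k$ random words of length at most $n$ and a random tested word of length $m$. As long as the subgroup is proper with probability bounded away from $0$, we show that the average case complexity is $\Theta(k\log 2k+\pp m)$. Here $\pp$ is, up to a parity condition, the probability that the subgroup is proper and has finite index.

We also show that this range ends when $k$ is of order $(2r-1)^{n/2}/n$. Below this threshold the words generically form a basis of an infinite index subgroup, and above it they generate the whole group. Past the threshold the problem becomes easier again, and we determine its complexity up to a logarithmic factor.
\end{abstract}

%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $F$ be a free group of finite rank $r\ge2$ and let $q=2r-1$. An instance of the \emph{Uniform Membership Problem} (UMP) is a list $w_0,w_1,\dots,w_k$ of reduced words, and the question is whether $w_0$ lies in $H=\langle w_1,\dots,w_k\rangle$. We write $m$ for the length of $w_0$ and $n$ for a bound on the lengths of the generators. The standard solution is to compute the Stallings graph of $H$ \cite{Sta} and to read $w_0$ in it. With Touikan's implementation \cite{Tou}, this takes time $\O(kn\log^*(kn)+m)$ in the worst case.

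Average case complexity was brought into group theory by Kapovich, Myasnikov, Schupp and Shpilrain \cite{KMSS}; see \cite{Shp} for a survey. Roy, Ventura and Weil \cite{RVW} showed that the UMP is much easier on average than in the worst case. For a non-decreasing function $d(n)\le\delta n$, and for $k\le q^{\beta n}$ with $\beta<\frac12-2\delta$, their main theorem gives an algorithm with expected running time
$$\O\Big(k\,d(n)+k^2q^{-d(n/2)}\big(kn\log^*(kn)+m\big)\Big).$$
They deduce the bound $\O(\log n+mn^{-\log q})$ for constant $k$, and bounds for $k$ polynomial in $n$ and for $k=q^{\beta n}$ with $\beta<\frac1{18}$. We know of no later improvement, and of no lower bound.

Our main result (Theorems~\ref{thm:upper} and~\ref{thm:lower}) is that the average case complexity of the UMP is
$$\Theta\big(k\log 2k+\pp\, m\big)$$
whenever the probability that $H\neq F$ is bounded away from $0$. The coefficient $\pp$ is the probability that $H$ has finite index and that the parity of $m$ does not settle the question. It vanishes if $k\le 2r-2$, and it is always $\O(k\min(k,n)\,q^{-n/2})$. For constant $k$, the expected time is thus $\O(1+mq^{-n/2})$, and the dependence on $m$ can be removed if and only if $k\le 2r-2$.

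We also find where this range ends. Let
$$\kappa_n=q^{n/2}/n.$$
There are constants $c_0$ and $C_0$ such that fewer than $c_0\kappa_n$ random words generically form a basis of an infinite index subgroup, while more than $C_0\kappa_n$ generically generate $F$ (Theorem~\ref{thm:threshold}). Bassino, Nicaud and Weil \cite{BNW} obtained the first conclusion for $k=q^{\beta n}$ with $\beta<\frac14$. They used the \emph{central tree property}, on which \cite{RVW} also relies, and which fails for larger $\beta$. Generation of $F$, up to index 2, was known for $\beta>\frac12$ (see \cite{BNW}). The closest result at $\beta=\frac12$ concerns normal closures. By an argument of Kozma, sharpened by Duchin et al.\ \cite{Duc}, $q^{n/2}n^{-1/4}\log_q n$ random relators of length $n$ generically present a group of order at most~2.

Our algorithm needs no hypothesis on $k$, and it shows that the problem is hardest near the threshold. Leaving aside the term $\pp m$, the complexity climbs to $\Theta(q^{n/2})$ at $k=c_0\kappa_n$, and then falls to $\O(q^{n/2}/\sqrt n)$ for all $k\ge\sqrt n\,\kappa_n$. Above the threshold, where the answer is almost always positive, our bounds do not match. The lower bound is $\Omega(q^{n/2}/n)$, which leaves a factor of at most $n$, and of $\sqrt n$ when $k\ge \sqrt n\,\kappa_n$.

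Several ideas come from elsewhere. Shortening random words to raise their effective density is Kozma's idea, and we do it by repeated pairing, as in Wagner's generalized birthday algorithm \cite{Wag}. Bounding the probability that random words can be read in a graph goes back to Arzhantseva and Ol'shanskii \cite{AO}; see also \cite{Oll,Pud}. Our sparseness condition is of the tangle-free kind used in \cite{Bor}, and the reduction to small sub-tuples follows Aizenman and Lebowitz \cite{AL}. The bound $k\log k$ uses an averaging argument in the spirit of Hansel \cite{Han}.

Section~\ref{sec:prelim} collects elementary facts on Stallings graphs and fixes the model of computation. Section~\ref{sec:threshold} establishes the phase transition, using a counting estimate which is proved in the Appendix. The algorithm and the lower bounds are in Section~\ref{sec:ump}.

%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

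We fix a basis $A$ of $F$, call \emph{letters} the elements of $A\cup A\inv$, and identify $F$ with the set of reduced words. The words of even length form a normal subgroup $\Fev$. Constants, including those hidden in $\O$, $\Omega$ and $\Theta$, depend only on $r$ unless we say otherwise. The constants $c,C>0$ may change from line to line. We write $x^+=\max(x,0)$, and we take the iterated logarithm $\log^*$ to be at least~1.

\subsection{Subgroups of free groups}

An \emph{$A$-graph} is a finite directed graph with edges labeled in $A$. A path may cross an edge backwards, and then reads the inverse letter. It is \emph{reduced} if it never crosses an edge and returns along it at once. We write $|\Gamma|$ for the number of edges of $\Gamma$ and $\rk\Gamma$ for its \emph{rank}, the dimension of its cycle space. If $\Gamma$ is connected, then
\begin{equation}\label{eq:euler}
\sum_v(\deg v-2)=2\rk\Gamma-2.
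\end{equation}

Let $\vec w=(w_1,\dots,w_k)$ be a tuple of words of length at most $n$ and let $H=\langle\vec w\rangle$. Take a bouquet of circuits labeled by the $w_i$ at a root $o$. A \emph{fold} identifies two edges which read the same letter from the same vertex. Folding as long as possible yields the \emph{Stallings graph} $\Gamma(H)$, in which the elements of $H$ are the reduced words labeling circuits at $o$ \cite{Sta}. The Schreier graph of the right cosets of $H$ is $\Gamma(H)$ with infinite trees attached.

Call a vertex of $\Gamma(H)$ \emph{full} if it has degree $2r$. By \eqref{eq:euler}, there are at most $k$ full vertices. The index of $H$ is finite exactly when all vertices are full. It is then the number $N\le k$ of vertices, and $H$ has rank $1+N(r-1)$.

We need a slightly more precise form of Touikan's bound \cite{Tou}.

\begin{lemma}\label{lm:fold}
Write $w_i=u_iv_i\inv$ with $|u_i|=\lceil|w_i|/2\rceil$. Let $N_0$ be the number of distinct prefixes of the $u_i$ and $v_i$, let $N$ be the number of vertices of $\Gamma(H)$, and let $M=N_0-N$. Then $N_0\le k(n-2\log_qk)^++\O(k)$, and $\Gamma(H)$ can be computed in time $\O(kn+(k+M)\log^*n)$. This is always $\O(kn\log^*n)$.
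\end{lemma}

\begin{proof}
There are at most $\min(2k,2q^j)$ prefixes of each length $j\le\lceil n/2\rceil$, which gives the bound on $N_0$. Build the tree of these prefixes in time $\O(kn)$, then identify each $u_i$ with $v_i$ and fold. Keep the classes of vertices in a union--find structure, each class storing at most one outgoing edge per letter. There are $M$ unions, and each one requests at most $2r$ further identifications. This makes $\O(k+M)$ operations, of amortized cost $\O(\log^*N_0)$ each \cite{HU}. Finally $N_0\le 2q^n$, so $\log^*N_0=\O(\log^*n)$.
\end{proof}

\begin{lemma}\label{lm:exit}
Suppose that $H$ has infinite index, and read a uniformly random reduced word of length $m$ from the root of $\Gamma(H)$ for as long as possible. The expected number of visits to non-full vertices is at most $2r$, and the expected number of letters read is $\O(kn)$.
\end{lemma}

\begin{proof}
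We may replace the word by a uniformly random infinite reduced word $\xi$. At a non-full vertex, the reading stops with probability at least $1/2r$. This proves the first claim.

The simple random walk on $F$ converges to a word distributed as $\xi$, and it visits every prefix of its limit. So the expected number of visits to full vertices is at most $\sum_{v\text{ full}}G(o,v)$, where $G$ is the Green function of the simple random walk on the Schreier graph. This graph is regular, so $G(o,v)=G(v,o)\le G(o,o)$, and $G(o,o)$ is $2r$ times the effective resistance from $o$ to infinity \cite[Chapter 2]{LP}. An infinite $q$-ary tree is attached within distance $n/2+1$ of $o$. By Rayleigh's monotonicity principle, the resistance is $\O(n)$.
\end{proof}

The following observation underlies two of our lower bounds.

\begin{lemma}\label{lm:four}
Let $u,v\in F$ and let $Y$ be the set of words $y$ of length 4 such that $uyv$ is reduced. The elements $yy'^{-1}$, with $y,y'\in Y$, generate $\Fev$.
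\end{lemma}

\begin{proof}
Let $K\le\Fev$ be the subgroup they generate. Consider two words $p,p'$ of the same length, 1 or 2, such that $up$ and $up'$ are reduced. They have a common completion to words of $Y$, since at most two of the $2r\ge4$ letters are forbidden at each position. Hence $Kp=Kp'$. Let $U$ and $U'$ be the cosets obtained in this way for lengths 1 and 2. For every letter $b$ there is a letter $a$ such that $uab$ is reduced, so $Ub=U'$. Taking $b=a\inv$ with $U=Ka$ shows that $U'=K$. Therefore $Kb\inv b'=K$ for all letters $b,b'$.
\end{proof}

\subsection{Random inputs and average case complexity}

Let $R_n$ and $R_{\le n}$ be the sets of reduced words of length $n$ and of length at most $n$. We have $q^n\le|R_n|\le|R_{\le n}|\le2q^n$ and $|R_n|\ge\frac23|R_{\le n}|$. A \emph{random $k$-tuple} consists of $k$ independent uniform elements of $R_{\le n}$. A \emph{random input} consists of a random $k$-tuple $\vec w$ and an independent uniform word $w_0\in R_m$, where $k,n,m\ge1$. Conditioning on $\max|w_i|=n$, as in the main theorem of \cite{RVW}, multiplies our upper bounds by at most $3/2$.

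As in \cite{RVW}, we use the unit cost RAM model, with one letter per cell, and each word comes with its length. The integers $k$ and $n$ are also given. An algorithm must answer correctly on every input. The \emph{average case complexity} of the UMP refers to the expected running time on a random input.

%%%%%%%%%%%%%%%%%%
\section{The phase transition: two generic properties of tuples of words}\label{sec:threshold}

Recall that $\kappa_n=q^{n/2}/n$, and note that $\kappa_n\ge1$.

\begin{theorem}\label{thm:threshold}
There are constants $c_0,C_0>0$ such that the following holds for a random $k$-tuple $\vec w$ and $H=\langle\vec w\rangle$.
\begin{enumerate}
\item[(i)] If $k\le c_0\kappa_n$ then, with probability $1-\O(n^{-2/5}k/\kappa_n)$, the tuple $\vec w$ is a basis of $H$, the index of $H$ is infinite, and every non-trivial element of $H$ has length greater than $\log_qn$.
\item[(ii)] If $k\ge C_0\kappa_n$, then the probability that $H\ne F$ is $\O(n^{-2}e^{-ck/\kappa_n})$, and it is bounded away from~1.
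\end{enumerate}
\end{theorem}

\subsection{Above the threshold}

We pair words which have a long common prefix, and obtain new independent random words in $H$. The gain of a factor $n$ over the birthday bound comes from letting the length of the common prefix vary. We use Poisson processes on $F$ to keep track of independence.

\begin{lemma}\label{lm:poisson}
Let $\nu$ be a measure on $F$ with finite mass $M>0$. Let $z_1,\dots,z_N$ be independent random variables such that $\Pr(z_i=g)\ge2\nu(g)/N$ for all $i$ and all $g\in F$. They can be coupled with a Poisson process of intensity $\nu$ so that, with probability $1-\O(1/M)$, every point of the process is one of the $z_i$.
\end{lemma}

\begin{proof}
Discard values at random so that the inequalities become equalities. The values that remain are independent with law $\nu/M$, and their number is binomial with mean $2M$. By Chebyshev's inequality, it exceeds an independent Poisson variable of mean $M$ with probability $1-\O(1/M)$.
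\end{proof}

Let $\Pi(\alpha,W,\theta)$ denote a Poisson process with intensity $\theta q^{-|g|/2}$ at each word $g$ such that $\alpha-W<|g|\le\alpha$, and intensity 0 elsewhere. Its mass is at least $\theta q^{\alpha/2}$. Let $\zeta=e^{-3}/(16q)$.

\begin{lemma}\label{lm:pairing}
Let $W,W'\ge2$ and $\alpha'=\alpha-2W-1$ be integers with $\alpha'-W'\ge W$. Let $0<\theta\le1$ and $0<\theta'\le\zeta(W\theta)^2$. There is a coupling under which the subgroup generated by $\Pi(\alpha,W,\theta)$ contains $\Pi(\alpha',W',\theta')$ with probability $1-\O(q^{-\alpha'/2}/\theta')$.
\end{lemma}

\begin{proof}
Let $h=\lceil\alpha/2\rceil$. The \emph{cell} of $p\in R_h$ is the set of words with prefix $p$. The cells are independent, and each has mass at most $\sum_{a\le\alpha}q^{a/2-h}\le3$. If a cell contains exactly two points, we order them at random as $(x,y)$ and say that the cell \emph{outputs} $x\inv y$.

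Fix a cell and a word $g$ of length $l$, with $\alpha'-W'<l\le\alpha'$. There are at least $W^2/4$ pairs of integers $a,b\in(\alpha-W,\alpha]$ such that $a+b\equiv l\pmod 2$. For such a pair, let $j=(a+b-l)/2$. Then $j\ge h+1$ because $l\le\alpha'$, and $j<\min(a,b)$ because $l>W$. Factor $g=x'^{-1}y'$ with $|x'|=a-j$ and $|y'|=b-j$. At least $(q-2)q^{j-h-1}\ge q^{j-h-1}$ words $z\in R_j$ have prefix $p$ and make both $x=zx'$ and $y=zy'$ reduced. So the cell outputs $g$ with probability at least
$$\frac{e^{-3}}2\sum_{a,b}\theta^2q^{-(a+b)/2}q^{j-h-1}\ \ge\ 2\zeta(W\theta)^2q^{-l/2}q^{-h}.$$
There are at least $q^h$ cells, so Lemma~\ref{lm:poisson} applies to their outputs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}\,(ii)]
Let $C_0=256\sqrt q/\zeta$. It suffices to show that $\lceil C_0\kappa_n\rceil$ words fail to generate $F$ with probability $\O(n^{-2})$. Indeed, this probability is less than 1 for every $n$, so it is then bounded away from 1, and a longer tuple can be cut into independent blocks. We may therefore take $n$ large.

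Let $\alpha_0=n$, $W_0=2$ and $\theta_0=64/(\zeta n)$. By Lemma~\ref{lm:poisson}, $\vec w$ contains $\Pi(\alpha_0,W_0,\theta_0)$ except with exponentially small probability. Define
$$\alpha_{i+1}=\alpha_i-2W_i-1,\qquad W_{i+1}=\lceil2^{-i-5}n\rceil,\qquad\theta_{i+1}=\min\big(1,\zeta(W_i\theta_i)^2\big),$$
and stop at the first index $j$ such that $\theta_j=1$. The numbers $s_i=2^{-i-6}\zeta nW_i\theta_i$ satisfy $s_0=2$, $s_i\le n^2$, and $s_{i+1}\ge s_i^2$ as long as $\theta_{i+1}<1$. Hence $j$ exists and $2^j\le4\log_2n$. It follows that $W_j=\Omega(n/\log n)$, and that $\alpha_i\ge3n/4$ and $\theta_i\ge n^{-2}$ for all $i\le j$. We may thus apply Lemma~\ref{lm:pairing} $j$ times. Except with exponentially small probability, $H$ contains $\Pi(\alpha_j,W_j,1)$.

Fix $a\in A$ and choose $\lfloor W_j/2\rfloor$ disjoint pairs of lengths $(l,l+1)$ in $(\alpha_j-W_j,\alpha_j]$. For each of them, there are $q^l$ words $x\in R_l$ such that $xa$ is reduced. The sets $\{x,xa\}$ are pairwise disjoint, and each lies in the process with probability at least $\frac14q^{-l-1/2}$. So one of them does with probability $1-e^{-\Omega(W_j)}$, and then $a\in H$.
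\end{proof}

\subsection{Below the threshold}

In this subsection $n$ is large and $\lambda=\log_qn$. A connected graph is \emph{dense} if it has rank at least 1 and at most $\lambda$ edges, or rank at least 20 and at most $70\lambda$ edges. A graph is \emph{sparse} if it has no dense subgraph. \emph{Nearly sparse} graphs are defined in the same way, with $\lambda-2$ and $70\lambda-2$ in place of $\lambda$ and $70\lambda$.

Let $w_1,\dots,w_\ell$ be words with lengths in $[n/2,n]$, where $1\le\ell\le n$, and let $\rho=\lfloor\log_q\ell\rfloor$. A \emph{$(b,s)$-witness} for this tuple consists of a connected $A$-graph $\Gamma$ with a root $o$, circuits $\gamma_i$ at $o$ labeled by the $w_i$, and a connected subgraph $D$ with $\rk D\ge b$ and $|D|\le s$, subject to the following conditions. The graph $\Gamma$ need not be folded.
\begin{enumerate}
\item[(W1)] $\Gamma$ is nearly sparse and the $\gamma_i$ form a basis of $\pi_1(\Gamma,o)$.
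\item[(W2)] In total, the $\gamma_i$ cross every edge at least once, and every edge outside $D$ at least twice.
\item[(W3)] The subgraph $B$ formed by $o$ and the first $\rho$ and last $\rho$ steps of the $\gamma_i$ has at most $2\ell$ edges.
\end{enumerate}
The next estimate is proved in the Appendix.

\begin{proposition}\label{prop:count}
For $n$ large, $1\le\ell\le n$ and $b\ge1$, a random $\ell$-tuple has a $(b,s)$-witness with probability at most
$$\ell!\,\Big(\frac C{\kappa_n}\Big)^{\ell}\Big(\frac\ell n\Big)^{2b-1}q^{0.51s}.$$
\end{proposition}

We will twice use the following remark. Suppose that the $\gamma_i$ form a basis of $\pi_1(\Gamma,o)$ and that an edge $f$ is crossed only once in total, say by $\gamma_i$. Then $\pi_1(\Gamma,o)=\pi_1(\Gamma-f,o)*\langle\gamma_i\rangle$. Retracting onto the first factor shows that the other circuits form a basis of $\pi_1(\Gamma-f,o)$.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}\,(i)]
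For $I\subseteq\{1,\dots,k\}$, let $\vec w_I$ be the corresponding sub-tuple and let $H_I=\langle\vec w_I\rangle$. Consider the event that
\begin{itemize}
\item all the $w_i$ have length at least $n/2$;
\item no $\vec w_I$ with $|I|\le n$ has a $(1,\lambda)$-witness or a $(20,70\lambda)$-witness;
\item no $\vec w_I$ with $n/2<|I|\le n$ has a $(1,n)$-witness.
\end{itemize}
Let $\epsilon=Ck/\kappa_n$, with $C$ as in Proposition~\ref{prop:count}, and choose $c_0$ so that $\epsilon\le1/(2q^2)$ for $k\le2c_0\kappa_n$. Since $\binom k\ell\le k^\ell/\ell!$, the event fails with probability at most
$$2kq^{-n/2}+\sum_{\ell\ge1}\epsilon^\ell\big(\ell\,n^{0.51-1}+\ell^{39}n^{35.7-39}\big)+\sum_{\ell>n/2}\epsilon^\ell q^{0.51n}=\O(n^{-2/5}k/\kappa_n).$$
From now on we assume that it holds. Call $I$ \emph{good} if $\vec w_I$ is a basis of $H_I$ and $\Gamma(H_I)$ is sparse.

\medskip\noindent\emph{Every $I$ with $|I|\le n$ is good.}
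Let $I$ be a minimal counterexample and let $\ell=|I|$. Start from the tree of prefixes of length at most $\rho$ of the words $w_i^{\pm1}$ ($i\in I$), and add a path for the middle part of each $w_i$. This graph satisfies (W3), and the circuits $\gamma_i$ form a basis of its fundamental group. It is sparse, since its cycles have length at least $n/2-2\lambda$.

Now perform folds one at a time. A sparse graph has no cycle of length at most 2, so a fold in a sparse graph is a homotopy equivalence. As $I$ is not good, we must reach a first graph $\Gamma$ which is not sparse. Let $D$ be a dense subgraph of $\Gamma$.

The graph $\Gamma$ is nearly sparse. Indeed, consider a connected subgraph of $\Gamma$. If it avoids the vertex created by the last fold, then it is a subgraph of the preceding graph. Otherwise, add the folded edge to it and take the preimage. This gives a connected subgraph of the preceding graph, with at least the same rank and at most two more edges.

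So (W1) and (W3) hold, and (W2) must fail: some edge $f\notin D$ is crossed only once, say by $\gamma_i$. Let $J=I\setminus\{i\}$. The circuits indexed by $J$ form a basis of $\pi_1(\Gamma-f,o)$, and $J$ is good. Hence the label-preserving map from $\Gamma-f$ to the Schreier graph of $H_J$ is an isomorphism on fundamental groups, and so on cycle spaces. The image of $D$ therefore has rank at least $\rk D$, and at most $|D|$ edges. Its intersection with $\Gamma(H_J)$ is dense, a contradiction.

\medskip
Let $\phi\colon F(x_1,\dots,x_k)\to F$ map $x_i$ to $w_i$. The \emph{support} of a reduced word in the $x_i$ is the set of indices that occur in it.

\medskip\noindent\emph{If $x\ne1$ has support $I$, with $|I|\le n$ and $|\phi(x)|\le n$, then $|I|\le n/2$.}
Since $I$ is good, $\phi(x)\neq1$ and $\Gamma(H_I)$ satisfies (W1). It satisfies (W3) because it is folded and $|R_{\le\rho}|\le2\ell$. Let $D$ be the subgraph traced by $\phi(x)$. If an edge outside $D$ were crossed only once, by $\gamma_i$, then $\phi(x)$ would lie in $H_{I\setminus\{i\}}$. This is impossible since $\vec w_I$ is a basis and $i$ occurs in $x$. So $\vec w_I$ has a $(1,n)$-witness, and $|I|\le n/2$.

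\medskip
We now apply Nielsen reduction \cite[Section I.2]{LS}. It inverts entries of the tuple, and multiplies one entry by another without increasing its length, until an entry is trivial or the tuple is Nielsen reduced. A Nielsen reduced tuple is a basis of the subgroup it generates, and it contains a shortest non-trivial element of that subgroup.

Perform the same moves on $(x_1,\dots,x_k)$. By induction, every entry has a support of size at most $n/2$: a product of two entries has a support of size at most $n$, and the second claim applies to it. These supports are good. So no entry is ever mapped to 1, and the image of each entry has length greater than $\lambda$. Thus $\vec w$ is a basis of $H$, and all non-trivial elements of $H$ have length greater than $\lambda$.

Finally, apply this to $k+1\le2c_0\kappa_n$ random words. If they form a basis, then the powers of $w_{k+1}$ lie in distinct cosets of $H$, and $H$ has infinite index.
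\end{proof}

\subsection{The expected cost of folding}

Theorem~\ref{thm:threshold} lets us remove the factor $\log^*$ from Lemma~\ref{lm:fold} on average.

\begin{proposition}\label{prop:linear}
For all $k$ and $n$, the Stallings graph of a random $k$-tuple is computed in expected time $\O(kn)$.
\end{proposition}

\begin{proof}
With the notation of Lemma~\ref{lm:fold}, it suffices to show that $\E M=\O(kn^{3/5})$ for $n$ large. If $k\ge q^{n/2}n^{-7}$, then $M\le N_0=\O(k\log n)$. Suppose that $k$ is smaller. Let $\lambda=\log_qn$ and $t=\lceil\log_q(kn^6)\rceil\le n/2-\lambda+1$.

Fix $i$ and let $H'$ be generated by the $w_j$ with $j\ne i$. Let $\epsilon$ be the proportion of words in $R_t$ which can be read from the root of $\Gamma(H')$. Suppose that $\epsilon\ge1/n$, and draw $\lfloor c_0\kappa_n/2\rfloor$ new random words. With probability tending to 1, $\Omega(q^{n/2}/n^2)$ of them have length $n$ and a readable prefix of length $t$. Such words lie in at most $kn\,q^{n-t}\le q^n/n^5$ right cosets of $H'$. By the birthday paradox, whose worst case is the uniform distribution, two of them lie in the same coset with probability tending to 1. The enlarged tuple is then not a basis. It has at most $c_0\kappa_n$ entries, so Theorem~\ref{thm:threshold}\,(i) gives $\Pr(\epsilon\ge1/n)=\O(n^{-2/5})$. Hence $\E\epsilon=\O(n^{-2/5})$.

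It follows that, with probability $1-\O(n^{-2/5})$:
\begin{itemize}
\item neither $w_i$ nor $w_i\inv$ has a prefix of length $t$ which can be read from the root of $\Gamma(H')$;
\item $|w_i|\ge n-\lambda$;
\item $w_i$ does not contain both a factor of length $\lceil3\lambda\rceil$ and its inverse.
\end{itemize}
In that case $\Gamma(H)$ is obtained from $\Gamma(H')$ by attaching a path of length at least $n-\lambda-2t$, and possibly folding its two ends together along $\O(\lambda)$ edges. So $\Gamma(H)$ has at least $n-2\log_qk-\O(\lambda)$ edges crossed by $w_i$ and by no other generator. Summing over $i$, and using $N\ge|\Gamma(H)|-k$, we get $\E N\ge k(n-2\log_qk)-\O(kn^{3/5})$. The bound on $N_0$ in Lemma~\ref{lm:fold} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%
\section{The uniform membership problem}\label{sec:ump}

If $H$ contains $\Fev$, or if $H\le\Fev$ and $m$ is odd, then the parity of $m$ decides whether $w_0\in H$. We say that $H$ is \emph{$m$-sensitive} if it has finite index and neither of these cases occurs. Let $\pp=\pp(k,n,m)$ be the probability that a random $k$-tuple generates an $m$-sensitive subgroup. Let also
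$$\Phi(k,n)=\begin{cases}k\log2k&\text{if }k\le\kappa_n,\\ n\kappa_n^2/k&\text{if }\kappa_n<k\le\sqrt n\,\kappa_n,\\ \sqrt n\,\kappa_n&\text{if }k>\sqrt n\,\kappa_n.\end{cases}$$
Note that $\Phi(k,n)=\O(k\log2k)$ in all cases, and that $\Phi(k,n)=\Theta(k\log 2k)$ when $k=\O(\kappa_n)$.

\subsection{The algorithm}

We use the central tree of \cite{BNW,RVW}, but we let each branch have its own depth. For each of the $2k$ words $v=w_i^{\pm1}$, let $d(v)$ be the length of the shortest prefix of $v$ which is not a prefix of any of the other $2k-1$ words. We set $d(v)=\infty$ if there is none.

Suppose that $d(v)<|v|/2$ for all $v$. Then $\Gamma(H)$ consists of the tree of these prefixes, together with $k$ disjoint paths which join its $2k$ leaves in pairs and are labeled by the middle parts of the $w_i$. The leaves are not full, so $H$ has infinite index. We can read a word in this graph without building the paths, by following pointers into the input.

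Let $C_1=16C_0$.

\paragraph{Algorithm $\FMP$}
The input is $(w_0,\vec w)$.
\begin{enumerate}
\item[(1)] If $k<C_1\kappa_n$, go to Step~(2). Otherwise let $j$ be the largest integer such that $q^j\le n$ and $C_1q^{j/2}\kappa_n\le k$, and let
$$L=\lceil C_1q^{j/2}\kappa_n\rceil,\qquad n'=n-j,\qquad k'=\lceil C_0\kappa_{n'}\rceil.$$
Go through $\lfloor k/L\rfloor$ consecutive blocks of $L$ generators. In each block, look at the lengths. If at least $k'$ words have length at most $n'$, compute the Stallings graph of the first $k'$ of them. If they generate $F$, stop: $w_0\in H$. If no block succeeds, go to Step~(2).
\item[(2)] Build the tree of prefixes one level at a time, setting each word $v$ aside as soon as it is alone in its branch. If it turns out that $d(v)\ge|v|/2$ for some $v$, go to Step~(3). Otherwise read $w_0$ in $\Gamma(H)$, for as long as possible, and answer.
\item[(3)] Compute $\Gamma(H)$. If $H$ has finite index and is not $m$-sensitive, answer according to the parity of $m$. Otherwise read $w_0$ in $\Gamma(H)$, for as long as possible, and answer.
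\end{enumerate}

The first test in Step~(1) takes time $\O(\min(n,\log2k))$, since $k\ge\kappa_n$ forces $n=\O(\log2k)$.

\begin{theorem}\label{thm:upper}
Algorithm $\FMP$ solves the Uniform Membership Problem. For all $k,n,m\ge1$, its expected running time is $\O(\Phi(k,n)+\pp m)$.
\end{theorem}

\begin{proof}
Correctness is clear. Reading $w_0$ in an $m$-sensitive subgroup contributes $\O(\pp m)$, and we ignore this case from now on. By Lemmas~\ref{lm:fold} and~\ref{lm:exit}, for every fixed $\vec w$, Steps (2) and (3) take time $\O(kn\log^*n)$ on average over $w_0$.

Consider Step~(2). Given $|v|$ and an integer $0\le i<|v|/2$, each of the other $2k-1$ words shares the prefix of length $i$ of $v$ with probability at most $q^{-i}$. This includes $v\inv$, because the first $i$ and last $i$ letters of $v$ do not overlap. Thus $\Pr(d(v)>i)\le2kq^{-i}$. Building the tree takes time $\O\big(k+\sum_v\min(d(v),|v|/2)\big)$, whose expectation is therefore $\O(k\log2k)$. Moreover $\E q^{-|v|/2}=\O(q^{-n/2})$, so
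\begin{equation}\label{eq:fail}
\Pr\big(d(v)\ge|v|/2\text{ for some }v\big)=\O(k^2q^{-n/2}).
\end{equation}
When the test succeeds, a run of consecutive full vertices visited by $w_0$ is a reduced path in the tree, so it has at most $k$ vertices. By Lemma~\ref{lm:exit}, there are $\O(1)$ such runs on average. So $w_0$ is read in expected time $\O(k)$.

Suppose that $k<C_1\kappa_n$. If $k\le q^{n/5}$, then by \eqref{eq:fail} Step~(3) contributes $\O(q^{-n/10}kn\log^*n)=\O(k)$. If $k>q^{n/5}$, then by Proposition~\ref{prop:linear} and Lemma~\ref{lm:exit} it contributes $\O(kn)=\O(k\log2k)$. In both cases the total is $\O(\Phi(k,n))$.

Suppose now that $k\ge C_1\kappa_n$. We have $n'\ge n/2$. The number of words of length at most $n'$ in a block is binomial, with mean at least $Lq^{-j}/2\ge C_1\kappa_{n'}/4\ge2k'$. The selected words are independent and uniform in $R_{\le n'}$. By Chebyshev's inequality and Theorem~\ref{thm:threshold}\,(ii), each block fails with a probability which is $\O(n^{-2})$ and bounded away from~1.

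So $\O(1)$ blocks are examined on average. By Proposition~\ref{prop:linear}, each has expected cost
$$\O(L+k'n)=\O\big(q^{j/2}\kappa_n+q^{-j/2}n\kappa_n\big).$$
This is $\O(\Phi(k,n))$, because $q^{j/2}=\Theta(\min(\sqrt n,k/\kappa_n))$. All the blocks fail with probability $\O(n^{-2}e^{-ck/L})$. Hence Steps (2) and (3) contribute $\O(n^{-2}e^{-ck/L}kn\log^*n)=\O(L)$.
\end{proof}

The coefficient of $m$ is estimated as follows.

\begin{proposition}\label{prop:p}
The probability that $H$ is proper and has finite index, and hence also $\pp$, is $0$ if $k\le2r-2$. It is always both $\O(k\min(k,n)\,q^{-n/2})$ and $\O(e^{-ck/\kappa_n})$. If $k\ge2r-1$ and $n\ge3$, then $\pp\ge(2q^n)^{-k}$.
\end{proposition}

\begin{proof}
A proper subgroup of finite index has rank at least $2r-1$. The upper bounds follow from \eqref{eq:fail} and Theorem~\ref{thm:threshold}. For the last claim, fix $a\in A$. The words in which $a$ has even exponent sum form a subgroup which is $m$-sensitive for every $m$, and which has a basis of $2r-1$ words of length at most~3.
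\end{proof}

\begin{remark}
The algorithm of \cite{RVW} also expresses $w_0$ in a basis of $H$ when $w_0\in H$. So does $\FMP$, if it records the edges crossed outside a spanning tree. When $H=F$, the word $w_0$ is its own expression. Only $H=\Fev$ requires an additional reading of $w_0$. Theorem~\ref{thm:upper} thus holds for this version of the problem, with $\pp$ replaced by the probability bounded in Proposition~\ref{prop:p}.
\end{remark}

\subsection{Lower bounds}

When an algorithm stops, its answer must be right for every input that agrees with the cells it has read. This is all we use, so the following bounds also hold for randomized algorithms that never err.

\begin{theorem}\label{thm:lower}
Consider any algorithm which solves the Uniform Membership Problem.
\begin{enumerate}
\item[(i)] For all $k,n,m\ge1$, its expected running time is $\Omega(\min(k,\kappa_n)+\pp m)$.
\item[(ii)] Let $\epsilon>0$. If $\Pr(H\ne F)\ge\epsilon$, its expected running time is $\Omega(k\log2k+\pp m)$, with a constant depending on $r$ and $\epsilon$.
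\end{enumerate}
\end{theorem}

\begin{proof}
We prove three bounds in turn.

\medskip\noindent\emph{The bound $\min(k,\kappa_n)$.}
We may assume that this quantity is large. Let $k_0=\lfloor\min(c_0,\frac12)\min(k,\kappa_n)\rfloor$. Consider the first $k_0$ generators of which the algorithm reads a letter or the length, and complete this list with other generators if it stops earlier. They form a random $k_0$-tuple, independent of $w_0$. Let $H_0$ be the subgroup they generate.

By Theorem~\ref{thm:threshold}\,(i), $H_0$ contains no word of length 2 with probability tending to 1. In that case two words of $H_0\cap R_m$ cannot differ only in their last letter, so $w_0\notin H_0$ with probability at least $2/3$. If $w_0\notin H_0$, the algorithm must consult another generator. Indeed, the remaining ones could all be trivial, or they could include $A$.

\medskip\noindent\emph{The bound $\pp m$.}
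Suppose that $H$ is $m$-sensitive. Cut $w_0$ into $\lfloor m/5\rfloor$ blocks of five letters and a remainder, and suppose that the algorithm leaves $k$ blocks entirely unread. We may replace the first four letters of each of these $k$ blocks, independently, by any word which keeps $w_0$ reduced. Let $Y_i$ be the set of such words for the $i$-th unread block. Let $U_i$ be the set of cosets of $H$ reached at the end of these four letters, over all replacements, and let $U_0=\{H\}$. Then $U_i=\bigcup_{y\in Y_i}U_{i-1}s_iy$, where $s_i$ is a fixed factor of $w_0$.

The index of $H$ is at most $k$, so $|U_i|=|U_{i-1}|$ for some $i\le k$. For this $i$, the set $U_{i-1}s_iy$ does not depend on $y$. By Lemma~\ref{lm:four}, $U_{i-1}s_i$ is invariant under $\Fev$. As $\Fev$ is normal, so are all the later sets. The replacements can thus bring $w_0$ into any coset contained in $Hw_0\Fev$. Since $H$ is $m$-sensitive, this set equals $H\Fev$, which contains $H$ and at least one other coset. Both answers remain possible, a contradiction.

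The expected running time is therefore at least $\pp(m/5-k-1)$. By Proposition~\ref{prop:p}, $\pp k=\O(\min(k,\kappa_n))$. Together with the first bound, this proves (i).

\medskip\noindent\emph{The bound $k\log k$.}
Suppose that $\Pr(H\ne F)\ge\epsilon$. We may assume that $k$ is large. By Theorem~\ref{thm:threshold}\,(ii), $k$ is at most a constant times $\kappa_n$, so $n$ is large and $k\le q^n$. With probability at least $\epsilon/2$, we have $H\ne F$, at least $k/2$ generators have length $n$, and some generator has odd length. Then $H$ does not contain $\Fev$, and it follows that $w_0\notin H$ with probability at least $1/|R_4|$. For $m\ge4$, this is Lemma~\ref{lm:four} applied to the last four letters of $w_0$. For $m\le3$, it holds because $\langle R_m\rangle$ contains $\Fev$.

Fix an input with all these properties and let $t=\frac1{10}\log_{2r}k\le n/10$. Suppose that the algorithm reads fewer than $tk/4$ letters. Then at least $k/4$ generators of length $n$ have at most $t$ letters read. Choose $z$ uniformly in $R_n$, and independently choose one of $\lfloor n/4\rfloor$ disjoint windows of four consecutive positions.

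Take one of these generators. The window avoids its read positions with probability at least $1/2$. Given the letters of $z$ at the earlier read positions, $z$ has the right letter at the next one with probability at least $(q-1)/q^2\ge(2r)^{-2}$. So $z$ agrees with all its read letters with probability at least $(2r)^{-2t}=k^{-1/5}$.

Hence some choice of $z$ and of the window suits at least $k^{4/5}/8\ge|R_4|$ generators. Write $z=uyv$, where $y$ occupies the window. Replace these generators by reduced words $uy'v$ with $|y'|=4$, using every possible $y'$. The lengths and the letters read are unchanged. By Lemma~\ref{lm:four}, the new subgroup contains $u\Fev u\inv=\Fev$. It also contains a word of odd length, so it is $F$. It therefore contains $w_0$, a contradiction.
\end{proof}

Theorems~\ref{thm:threshold}, \ref{thm:upper} and~\ref{thm:lower} and Proposition~\ref{prop:p} give the following. Items (1) to (3) improve the corresponding bounds of \cite{RVW}.

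\begin{corollary}
If $k\le c_0\kappa_n$, the average case complexity $T$ of the Uniform Membership Problem is $\Theta(k\log2k+\pp m)$. For the usual choices of $k$, with constants that may depend on $k$ in (1) and on $\beta$ elsewhere, we have the following.
\begin{enumerate}
\item[(1)] If $k$ is constant, then $T=\O(1+mq^{-n/2})$. It is bounded independently of $n$ and $m$ if and only if $k\le2r-2$.
\item[(2)] If $k=\lceil n^\beta\rceil$ with $\beta>0$, then $T=\Theta(n^\beta\log 2n+\pp m)$, with $\pp=\O(n^{2\beta}q^{-n/2})$.
\item[(3)] If $k=\lceil q^{\beta n}\rceil$ with $0<\beta<\frac12$, then $T=\Theta(nq^{\beta n}+\pp m)$, with $\pp=\O(nq^{(\beta-1/2)n})$.
\item[(4)] If $k\ge q^{n/2}/\sqrt n$, then $T=\O(q^{n/2}/\sqrt n+\pp m)$ and $T=\Omega(q^{n/2}/n+\pp m)$, with $\pp=\O(e^{-ck/\kappa_n})$.
\end{enumerate}
\end{corollary}

\begin{remark}
We expect Theorem~\ref{thm:upper} to be optimal above the threshold as well, but we have not proved it. One would have to extend Theorem~\ref{thm:threshold}\,(i) to generators which are selected adaptively from a longer list, after a few of their letters have been read.
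\end{remark}

%%%%%%%%%%%%%%%%%%
%%%%%%%%%%%%%%%%%%
\appendix
\section{Appendix}

We prove Proposition~\ref{prop:count}. Throughout, $n$ is large, $\ell\le n$, $\rho=\lfloor\log_q\ell\rfloor\le\lambda=\log_qn$, and we set $\sigma=0.49$ and $\eta=0.001$. In a witness, the circuits $\gamma_i$ are reduced because their labels are. So $\Gamma$ has rank $\ell$, and all its vertices other than $o$ have degree at least~2.

\begin{fact}\label{fact:green}
For all vertices $p,p'$ of a witness $\Gamma$, we have $\sum_\gamma q^{-\sigma(|\gamma|-\lambda)^+}\le C$, where $\gamma$ ranges over the reduced paths from $p$ to $p'$.
\end{fact}

\begin{proof}
Let $t=\lfloor3.3\lambda\rfloor$ and let $U$ be the union of the reduced paths of length at most $t$ from $p$ to $p'$. Add these paths one at a time. After the first, each path that brings a new edge increases the rank. If $\rk U\ge20$, then at most 21 of them form a connected graph of rank at least 20, with at most $21t\le70\lambda-2$ edges. This is excluded, so $\rk U<20$.

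The graph $U$ has at most two leaves. By \eqref{eq:euler}, every subtree of $U$ has at most 40 leaves. Let $g=\lfloor\lambda/2\rfloor-1$. There is no cycle of length at most $2g$. So the reduced paths of length at most $g$ from a vertex of $U$ have distinct endpoints and form a subtree, and at most 40 of them have length $g$. Since $t\le7g$, there are at most $\sum_{i\le7}40^i=\O(1)$ reduced paths of length at most $t$ from $p$ to $p'$.

Now consider a reduced path of length $t$ from a given vertex. It is determined by its longest proper prefix which is empty or ends at a vertex of degree at least 3, together with the next edge. By \eqref{eq:euler}, there are $\O(\ell)$ choices for that edge. So there are at most $Cn$ such paths. It follows that at most $C(Cn)^j$ reduced paths from $p$ to $p'$ have their length in $(jt,(j+1)t]$. Since $q^{\sigma t}\ge cn^{1.6}$, the sum is at most $C+Cn^{0.49}\sum_{j\ge1}(Cn^{-0.6})^j=\O(1)$.
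\end{proof}

\paragraph{Junctions, arcs and strands}
Consider a $(b,s)$-witness. For an edge $f$, let $\mu(f)$ be the number of times the $\gamma_i$ cross $f$, \emph{not counting} the first $\rho$ and last $\rho$ steps of each circuit. Let $Y$ be the subgraph made of $B$, $D$, the vertices of degree at least 3 and the edges with $\mu\ge3$. Its components $Y_0\ni o,Y_1,\dots,Y_V$ are the \emph{junctions}.

The edges outside $Y$ have $\mu=2$. They form $e$ paths, the \emph{arcs}, which meet $Y$ only at their ends. Let $d_j$ be the number of ends of arcs on $Y_j$. Removing the arcs from the circuits leaves $2e+\ell$ \emph{strands}, which are reduced paths in $Y$, possibly of length 0. For $j\ge1$, the junction $Y_j$ contains $d_j$ strands. The junction $Y_0$ contains some number $\ell_0$ of entire circuits, $2(\ell-\ell_0)$ strands between $o$ and an arc, and some number $x$ of strands between two arcs. Thus $d_0=\ell-\ell_0+x$.

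Define the \emph{reduced rank} $\rrk$ of a graph to be the sum of $(\rk-1)^+$ over its components. Let $h=\rrk Y$ and let $V_c$ be the number of junctions which contain a cycle, so that $\rk Y=h+V_c$. Let $V_1$ be the number of $j\ge1$ with $d_j=1$, and let $y=x+\sum_{j\ge1}(d_j-3)^+$.

\begin{fact}\label{fact:euler}
We have $e\le3\ell$, $\ 2h+V_c\ge2b-1$, and $V-V_1\le\ell+\ell_0-y-2h-V_c$.
\end{fact}

\begin{proof}
Suppose that $j\ge1$ and $Y_j$ is a tree. Then it meets neither $B$ nor $D$. So it is a single vertex of degree at least 3, or it has an edge with $\mu\ge3$. A strand in a tree crosses each edge at most once, so $d_j\ge3$ in both cases.

From $\ell=e-V+\rk Y$ and $2e=\sum_jd_j$, we get
$$d_0+\sum_{j\ge1}(d_j-2)+2\rk Y=2\ell.$$
Each $d_j-2+2\rk Y_j$ with $j\ge1$ is positive, so $V\le2\ell$ and $e\le3\ell$. The same identity gives $V=\ell+\ell_0-x-\sum_{j\ge1}(d_j-3)-2h-2V_c$. At most $V_c$ indices $j\ge1$ have $d_j\le2$, and the bound on $V-V_1$ follows. Finally, $D$ lies in a single junction, so $h\ge b-1$ and $V_c\ge1$.
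\end{proof}

\begin{fact}\label{fact:rank}
Let $P$ be the $\ell\times e$ matrix which records how many times each circuit crosses each arc. Its rational rank is at least $e-(V-V_1)$.
\end{fact}

\begin{proof}
The $\gamma_i$ form a basis of the cycle space of $\Gamma$ modulo 2. Let $j\ge1$ be such that $d_j=1$. The arc ending on $Y_j$ is a bridge, and $Y_j$ is entered by a single circuit $\gamma_i$, which crosses this arc twice. Choose an edge $f_j$ on a cycle of $Y_j$. Some circuit crosses $f_j$ an odd number of times, and it must be $\gamma_i$. So half the column of the arc is congruent, modulo 2, to the column that would record the crossings of $f_j$.

Halve these $V_1$ columns and reduce the matrix modulo 2. Its left kernel is then the space of cycles modulo 2 which avoid all the arcs and all the $f_j$. This space has dimension $\rk Y-V_1$. So the rank is at least $\ell-\rk Y+V_1=e-V+V_1$.
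\end{proof}

\paragraph{The skeleton}
The \emph{nodes} are the root, the vertices of degree at least 3, the ends of the arcs, and the vertices at $\rho$ steps from either end of a circuit. There are $\O(\ell)$ nodes, all in $Y$, and they cut $\Gamma$ into $\O(\ell)$ paths, the \emph{chains}. Each arc is a chain, $B$ and $Y$ are unions of nodes and chains, and $\mu$ is constant along each chain. The \emph{skeleton} is the rooted graph of nodes and chains, with the chains of $B$ and of $Y$ marked, and with lengths forgotten.

The main point is to count the ways in which the strands can run through $Y$. Let
$$\omega=\prod_{f\in Y}q^{-\sigma(\mu(f)-2)^+-\eta\mu(f)}.$$

\begin{fact}\label{fact:routes}
Fix the skeleton, the lengths of the chains of $Y$, and the list of strands with their endpoints. The sum of $\omega$ over all the families of strands that occur in a witness with these data is at most $C^\ell\ell^{2h}n^{\ell_0}$.
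\end{fact}

\begin{proof}
Let $K$ be a large constant, to be chosen below, and define $\Lambda$ by $q^{\sigma\Lambda}=K\ell$. Among the subgraphs of $Y$ which are unions of nodes and chains, and which contain $B$ and all the nodes, fix one, $Z$, that maximizes $\Lambda\rrk Z-|Z|$. Then
\begin{equation}\label{eq:Z}
|Z|\le\Lambda\rrk Z+2\ell\qquad\text{and}\qquad|E|\ge\Lambda\big(\rrk(Z\cup E)-\rrk Z\big)
\end{equation}
for every union $E$ of chains of $Y$ outside $Z$.

Given a family of strands, we enlarge $Z$ greedily. Go through the other chains of $Y$ by decreasing value of $\mu$. If both ends of a chain lie in components of the current graph that contain a cycle, call it a \emph{cut} and leave it out. Otherwise add it. Let $Z'$ be the final graph. The \emph{core} of a component is what remains after its leaves are pruned repeatedly. By construction, every component of $Z'$ of rank at least 2 has its core in $Z$.

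Adding a chain to a graph increases the reduced rank, by 1, exactly when both its ends lie in components that contain a cycle. Let $E_\tau$ be the union of the chains of $Y$ outside $Z$ with $\mu\ge\tau$. The number of cuts in $E_\tau$ is therefore at most $\rrk(Z\cup E_\tau)-\rrk Z$. In particular, there are at most $h-\rrk Z\le\ell$ cuts in all. Let $X$ be the total number of times the strands cross a cut. By \eqref{eq:Z},
$$\sum_{f\in Y\setminus Z}(\mu(f)-2)^+=\sum_{\tau\ge3}|E_\tau|\ \ge\ \Lambda\big(X-2(h-\rrk Z)\big).$$
We also have $\sum_{f\in Z}(\mu(f)-2)^+\ge\sum_{f\in Z}\mu(f)-2|Z|$. Give weight $\xi(f)=q^{-\sigma}$ to the edges of $Z$ and $\xi(f)=q^{-\eta}$ to the other edges of $Z'$. Using \eqref{eq:Z} again, we get
\begin{equation}\label{eq:omega}
\omega\ \le\ q^{2\ell}\,(K\ell)^{2h-X}\prod_{f\in Z'}\xi(f)^{\mu(f)}.
\end{equation}

There are at most $C^\ell$ choices for $Z'$. Let $S=2e+\ell\le7\ell$ be the number of strands. For a given $X$, there are at most $2^{X+S}(2\ell)^X$ ways to choose, for all the strands, the sequence of directed cuts they cross. It remains to choose $X+S$ \emph{pieces}, which are reduced paths in $Z'$ with known endpoints. The product in \eqref{eq:omega} is the product of the weights of the pieces, where uncounted steps have weight~1. A piece has at most $\lambda$ uncounted steps, unless it is an entire circuit, in which case it has at most $2\lambda$.

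We claim that the possible choices for one piece have total weight at most a constant $G\ge1$ independent of $K$, or at most $Gn$ for an entire circuit. In a tree component there is only one choice. In any other component, at most one choice uses no edge of the core. The others are determined by their part in the core, which is a reduced path with known endpoints.
\begin{itemize}
\item If the core has rank at least 2, its edges have weight $q^{-\sigma}$, and Fact~\ref{fact:green} applies.
\item If the core is a cycle, it has length greater than $\lambda-2$. The total weight is then at most $1+2\sum_{i\ge0}q^{-\eta(i(\lambda-2)-\lambda)^+}=\O(1)$.
\end{itemize}
A second set of $\lambda$ uncounted steps costs a factor of at most $q^{\sigma\lambda}\le n$. This proves the claim.

Summing \eqref{eq:omega}, we obtain at most $C^\ell(K\ell)^{2h}n^{\ell_0}(2G)^S\sum_{X\ge0}(4G/K)^X$. We take $K=8G$ and use $h\le\ell$.
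\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
We sum over the witnesses with their labels forgotten. Given the graph and the circuits, we choose the labels by following the circuits in order. A new edge has at most $q$ possible labels, or $2r$ at the start of a circuit. So there are at most $C^\ell q^{|\Gamma|}$ labelings, and each resulting tuple has probability at most $q^{-n\ell}$. With $n_i=|w_i|$, we have $\sum_in_i=2\ell\rho+\sum_f\mu(f)$, and hence
$$|\Gamma|-n\ell=-\frac{n\ell}2-\ell\rho-\sum_i\frac{n-n_i}2-\sum_{f\in Y}\frac{\mu(f)-2}2.$$
For every edge $f$ of $Y$, one checks that
$$\frac{\mu(f)-2}2\ \ge\ \sigma(\mu(f)-2)^++3\eta\,\mu(f)-\delta(f),$$
where $\delta(f)=1$ on $B$, $\delta(f)=0.51$ on $D\setminus B$ (where $\mu\ge1$), and $\delta(f)=0$ elsewhere (where $\mu\ge3$). The sum $\sum_{f\in Y}\mu(f)$ is at least $|Y|-2\ell$. It is also at least $\ell_0(n/2-2\rho)\ge\ell_0n/4$. Since $q^{-\rho}\le q/\ell$, an unlabeled witness contributes at most
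\begin{equation}\label{eq:weight}
C^\ell\,q^{-n\ell/2+0.51s}\,\ell^{-\ell}\cdot q^{-\sum_i(n-n_i)/2}\cdot q^{-\eta|Y|}\cdot q^{-\eta\ell_0n/4}\cdot\omega.
\end{equation}

We now sum \eqref{eq:weight} by making the following choices in turn.
\begin{enumerate}
\item[(a)] \emph{The numbers $\ell_0$ and $n_i$.} With the factor $q^{-\sum(n-n_i)/2}$, they contribute $C^\ell$.
\item[(b)] \emph{The skeleton.} It is given by a rooted plane tree on $\O(\ell)$ nodes, a multiset of $\ell$ pairs of nodes, and the marks. This makes at most $C^\ell\binom{C\ell^2+\ell}\ell\le(C\ell)^\ell$ choices. The numbers $h$, $V$, $V_1$, $V_c$ and $y$ are now determined.
\item[(c)] \emph{The lengths of the chains of $Y$.} With the factor $q^{-\eta|Y|}$, they contribute $C^\ell$.
\item[(d)] \emph{The sequence of arcs crossed by each circuit.} Give each arc two lanes, one per crossing. For $j\ge1$, the $2d_j$ ends of lanes on $Y_j$ are paired by strands. As $d_j\le6\ell$, this can be done in at most $(2d_j)^{d_j}\le C^{d_j}\ell^{(d_j-3)^+}$ ways. On $Y_0$, we choose $2x$ ends of lanes and pair them, in at most $C^\ell\ell^x$ ways, and the other ends are joined to $o$. We then number and orient the resulting circuits, in at most $2^\ell\ell!$ ways. This makes at most $C^\ell\,\ell!\,\ell^y$ choices. The matrix $P$ and the endpoints of the strands are now determined.
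\item[(e)] \emph{The strands.} With the factor $\omega$, they contribute $C^\ell\ell^{2h}n^{\ell_0}$, by Fact~\ref{fact:routes}.
\item[(f)] \emph{The lengths of the arcs.} They lie in $[1,n]$, and their image under $P$ is determined by the $n_i$ and the strands. By Facts~\ref{fact:rank} and~\ref{fact:euler}, there are at most $n^{V-V_1}\le n^{\ell+\ell_0-y-2h-V_c}$ choices.
\end{enumerate}
The factor $\ell^\ell$ from (b) cancels the factor $\ell^{-\ell}$ in \eqref{eq:weight}. Moreover $n^{2\ell_0}q^{-\eta\ell_0n/4}\le1$ for $n$ large, and
$$\ell^{y+2h}n^{-y-2h-V_c}\le(\ell/n)^{2h+V_c}\le(\ell/n)^{2b-1}$$
by Fact~\ref{fact:euler}. The total is at most $\ell!\,(Cnq^{-n/2})^\ell\,(\ell/n)^{2b-1}q^{0.51s}$, as required.
\end{proof}

\end{document}
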